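\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\wc}{wc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Wilf classification\\ of almost all consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a family of quivers to every consecutive pattern and prove that, for almost all patterns, it is a complete invariant of Wilf equivalence up to reversal. For such a pattern of length~$m$, the numbers of avoiding permutations of length at most~$3m$ determine the whole distribution of occurrences. We also show that the number of Wilf classes of length~$m$ lies between $3^{m-o(m)}$ and $O((3+2\sqrt2)^m)$.
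\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the Wilf class of almost every consecutive pattern. Deciding which patterns are avoided by equally many permutations of each length is a basic open problem of the subject; see \cite[Section~3]{Survey} and \cite[Problem~1.1]{Ras}. The answer is known for lengths up to six \cite{EN1,EN2,Nak}, and for patterns without self-overlaps, which make up about $36.4\%$ of all long patterns~\cite{Bona}. For the latter, Dotsenko and Khoroshkin~\cite{DK} and Duane and Remmel~\cite{DR} showed that the length and the two end entries determine the class. Lee and Sah~\cite{LS}, building on work of Dwyer and Elizalde~\cite{DE}, proved the converse up to symmetries. For the remaining patterns there is a sufficient condition, due to Khoroshkin and Shapiro~\cite{KS} and to Nakamura~\cite{Nak}. The necessary conditions of \cite{DE,LS} assume that the whole distributions of occurrences agree, and they recover only the overlap lengths and the two end entries.

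Our main result, Theorem~\ref{main}, gives a necessary and sufficient condition whenever one of the two patterns lies outside a set of density zero. The other pattern is arbitrary. The condition is an isomorphism of certain quivers, and for a positive proportion of patterns it yields more equivalences than \cite{KS,Nak}. It follows that for almost all patterns Wilf equivalence implies equality of the distributions of occurrences. This implication was conjectured by Nakamura~\cite{Nak} and proved for patterns without self-overlaps in \cite{Most,MR}. Our second result, Theorem~\ref{count}, is that the number of Wilf classes grows exponentially with the length. The best earlier lower bound we know of is the quadratic one that follows from~\cite{LS}.

As in \cite{DK,EN2}, we work with the clusters of Goulden and Jackson~\cite{GJ}. The idea of separating patterns by the asymptotics of cluster numbers comes from \cite{DE,LS}, where the pattern is fixed and the number of its copies grows. We use only two or three copies and let the pattern grow. The number of clusters of two copies is a ratio of factorials, and its prime divisors reveal the vertex degrees of a quiver. The exponential growth rate of the number of clusters of three copies is an analytic function of those degrees, and its singularities reveal the arrows.

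Section~\ref{quivers} recalls the cluster method, introduces the quivers and states the classification. Section~\ref{converse} proves its difficult direction. Section~\ref{examples} contains examples and the bounds on the number of classes. The study of singularities, which needs a little commutative algebra, is placed in the Appendix.

\section{Clusters and quivers}\label{quivers}

\subsection{Patterns and their equivalences}

For a sequence $s$ of distinct numbers, $\st(s)$ denotes the permutation whose entries are in the same relative order. An \emph{occurrence} of a pattern $\sigma\in S_m$, $m\ge2$, in a permutation is a block of $m$ adjacent entries with standardization~$\sigma$. We write $\av_n(\sigma)$ for the number of permutations of length~$n$ with no occurrence of~$\sigma$.

Two patterns are \emph{Wilf equivalent} if they have the same numbers $\av_n$. They are \emph{strongly equivalent} if, for all $n$ and $k$, equally many permutations of length~$n$ contain exactly $k$ occurrences of them. They are \emph{super-strongly equivalent}~\cite{DE} if this remains true when the set of positions of the occurrences is prescribed. Every pattern is strongly equivalent to its reverse $\sigma^r=\sigma_m\ldots\sigma_1$ and to its complement $(m+1-\sigma_1)\ldots(m+1-\sigma_m)$.

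An integer $d$ with $1\le d<m$ is an \emph{overlap} of $\sigma$ if
\[
\st(\sigma_1\ldots\sigma_d)=\st(\sigma_{m-d+1}\ldots\sigma_m).
\]
We denote the set of overlaps by $O(\sigma)$ and its largest element by $\ell(\sigma)$. The patterns without self-overlaps are those with $\ell(\sigma)=1$. Long overlaps are rare; estimates of this kind appear in~\cite{Bona}.

\begin{lemma}\label{short}
For a uniformly random $\sigma\in S_m$, a given $d\le m/2$ is an overlap with probability $1/d!$. The probability that $\ell(\sigma)>m/2$ is at most $m/\lfloor m/4\rfloor!$.
\end{lemma}

\begin{proof}
Disjoint blocks have independent uniform standardizations, which gives the first claim. If $\ell(\sigma)>m/2$, then shifting positions by $p=m-\ell(\sigma)$ preserves the relative order of entries, and so does shifting by a multiple of~$p$. Some multiple $p'$ lies in $[m/4,m/2]$. The blocks of length $\lfloor m/4\rfloor$ starting at positions $1$ and $p'+1$ are then disjoint and have the same standardization. It remains to sum over~$p'$.
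\end{proof}

\subsection{Cluster numbers}

Let $d_1,\ldots,d_{k-1}\in O(\sigma)$ and $n=km-\sum_t d_t$. Cover the positions $1,\ldots,n$ from left to right by $k$ windows of length~$m$, so that windows $t$ and $t+1$ share $d_t$ positions. A \emph{$k$-cluster of type $(d_1,\ldots,d_{k-1})$} is a permutation of length~$n$ with an occurrence of $\sigma$ in each window. Let $c_\sigma(d_1,\ldots,d_{k-1})$ be their number. The Goulden--Jackson formula \cite{GJ}, in the form used in \cite{DK,EN2}, reads
\begin{equation}\label{GJ}
\Bigl(\sum_{n\ge0}\av_n(\sigma)\frac{x^n}{n!}\Bigr)^{-1}
=1-x-\sum_{k\ge1}(-1)^k\sum_{d_1,\ldots,d_{k-1}}c_\sigma(d_1,\ldots,d_{k-1})\frac{x^{km-\sum d_t}}{(km-\sum d_t)!}.
\end{equation}
Different types may cancel in this formula, but the shortest ones cannot.

\begin{lemma}\label{read}
Let $\sigma\in S_m$ and $\ell=\ell(\sigma)\le m/2$. Suppose that $\av_n(\sigma)=\av_n(\tau)$ for all $n\le3m$. Then $\tau\in S_m$, $O(\tau)=O(\sigma)$, and
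\[
c_\sigma(d)=c_\tau(d)\quad\text{for all }d\in O(\sigma),\qquad c_\sigma(\ell,\ell)=c_\tau(\ell,\ell).
\]
\end{lemma}

\begin{proof}
The length of a pattern is the least $n$ with $\av_n<n!$, so $\tau\in S_m$. The two series \eqref{GJ} agree up to degree~$3m$. Every overlap gives at least one $2$-cluster (see \eqref{two} below). Hence the first nonzero term of degree above $m$ has degree $2m-\ell(\sigma)$ in one series and $2m-\ell(\tau)$ in the other, and $\ell(\tau)=\ell$. Now $2$-clusters have lengths $2m-d<2m$. Clusters with $k\ge3$ have length at least $3m-2\ell\ge2m$, and only the type $(\ell,\ell)$ has length exactly $3m-2\ell$. Comparing coefficients completes the proof.
\end{proof}

\subsection{Overlap quivers and the classification}

By a quiver we mean a directed graph in which loops and multiple arrows are allowed.

\begin{definition}
For $\sigma\in S_m$ and $d\in O(\sigma)$, the \emph{overlap quiver} $Q_d(\sigma)$ has vertices $0,\ldots,d$ and arrows numbered $0,\ldots,m$. The arrow number $v$ goes
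\[
\text{from}\quad \#\{i\le d:\sigma_i\le v\}\quad\text{to}\quad \#\{i>m-d:\sigma_i\le v\}.
\]
Patterns $\sigma,\tau\in S_m$ are \emph{similar} if $O(\sigma)=O(\tau)$ and there are isomorphisms $Q_d(\sigma)\to Q_d(\tau)$, $d\in O(\sigma)$, that all act on the arrows by the same permutation of $\{0,\ldots,m\}$.
\end{definition}

For instance, the arrows of $Q_1(132)$ are $0\to0$, $1\to0$, $1\to1$, $1\to1$. A pattern is similar to its complement via $v\mapsto m-v$, and reversing a pattern reverses all the arrows. The condition of \cite{KS,Nak} asks that the two patterns have the same overlaps and, for each overlap~$d$, the same set of first $d$ entries and the same set of last $d$ entries. It says that all the isomorphisms can be taken to be identities.

\begin{theorem}\label{main}
There are sets $G_m\subset S_m$ with $|G_m|/m!\to1$ such that, for every $\sigma\in G_m$ and every pattern~$\tau$, the following are equivalent:
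\begin{enumerate}
\item[(i)] $\av_n(\sigma)=\av_n(\tau)$ for all $n\le3m$;
\item[(ii)] $\sigma$ and $\tau$ are Wilf equivalent;
\item[(iii)] $\sigma$ and $\tau$ are strongly equivalent;
\item[(iv)] $\sigma$ is super-strongly equivalent to $\tau$ or to $\tau^r$;
\item[(v)] $\sigma$ is similar to $\tau$ or to $\tau^r$.
\end{enumerate}
\end{theorem}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear, and the next proposition gives (v)$\Rightarrow$(iv) for all patterns. The substance of the theorem is (i)$\Rightarrow$(v), which is proved in Section~\ref{converse}.

\begin{proposition}\label{suff}
Similar patterns are super-strongly equivalent.
\end{proposition}

\begin{proof}
Fix a type $(d_1,\ldots,d_{k-1})$ of length~$n$. Count the sequences in $\{0,\ldots,N\}^n$ whose restriction to each window has the form $(y_{\sigma_1},\ldots,y_{\sigma_m})$ with $y_1\le\dots\le y_m$. As $N\to\infty$, their number is
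\[
c_\sigma(d_1,\ldots,d_{k-1})N^n/n!+O(N^{n-1}).
\]
Encode window $t$ by its spacings $u^t_v=y_{v+1}-y_v$, $0\le v\le m$, where $y_0=0$ and $y_{m+1}=N$. These are nonnegative integers with sum~$N$. Since $d_t$ is an overlap, the last $d_t$ entries of window $t$ equal the first $d_t$ entries of window $t+1$ exactly when the two blocks have the same spacings. This means that
\[
\sum_{v\text{ enters }j}u^t_v=\sum_{v\text{ leaves }j}u^{t+1}_v\qquad\text{for every vertex $j$ of }Q_{d_t}(\sigma).
\]
A similarity carries this system of equations for $\sigma$ to the system for~$\tau$. So the two patterns have equally many clusters of every type.

Now consider permutations with occurrences at all positions of a given set, and possibly elsewhere. If two neighbouring windows share $d>0$ positions with $d\notin O(\sigma)$, there are none for either pattern. Otherwise their number is a multinomial coefficient times a product of cluster numbers. Inclusion--exclusion finishes the proof.
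\end{proof}

We shall need explicit formulas for two and three windows. The first is standard; compare~\cite{Most}.

\begin{lemma}
Let $g_{ij}$ be the number of arrows from $i$ to $j$ in $Q_d(\sigma)$. Let $a_i=\sum_jg_{ij}$ and $b_j=\sum_ig_{ij}$ be the out-degrees and the in-degrees. Then
\begin{align}
c_\sigma(d)&=\prod_{i=0}^d\frac{(a_i+b_i-2)!}{(a_i-1)!\,(b_i-1)!},\label{two}\\
c_\sigma(d,d)&=\Bigl[\prod_{i=0}^dx_i^{b_i-1}y_i^{a_i-1}\Bigr]\prod_{i,j}(1-x_i-y_j)^{-g_{ij}},\label{three}
\end{align}
where the brackets denote extraction of a coefficient.
\end{lemma}

\begin{proof}
The $d$ entries shared by two neighbouring windows cut the range of values into intervals numbered $0,\ldots,d$. Interval $i$ contains $b_i-1$ further entries of the left window and $a_i-1$ further entries of the right one. They can be shuffled freely, which gives~\eqref{two}.

With three windows, the entries of the middle one cut the range of values into $m+1$ gaps, one for each arrow. For each $i$, an ordered group of $b_i-1$ entries of the left window must be distributed among the arrows leaving~$i$. For each $j$, an ordered group of $a_j-1$ entries of the right window must be distributed among the arrows entering~$j$. The entries of the two kinds are shuffled freely inside each gap, so an arrow $i\to j$ contributes the factor $(1-x_i-y_j)^{-1}$.
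\end{proof}

\section{Recovering the quivers}\label{converse}

We fix $\ell\ge1$ and put $V=\{0,\ldots,\ell\}$. Implied constants may depend on~$\ell$. For $a\in\RR^V$ and $I\subset V$ we write $a(I)=\sum_{i\in I}a_i$. Let
\begin{align*}
\calE&=\{(a,b)\in\RR^V\times\RR^V: a(V)=b(V)\},\\
\Delta&=\{(a,b)\in\calE: a_i,b_i\ge0,\ a(V)=1\}.
\end{align*}
Let $D_m$ be the set of points of $\calE$ with positive integer coordinates and $a(V)=m+1$. It has $\binom m\ell^2$ elements, and it contains the pair of degree vectors of each quiver $Q_\ell(\sigma)$ with $\sigma\in S_m$.

We call $P\in\Delta$ \emph{generic} if every linear form with integer coefficients that vanishes at $P$ is a multiple of $a(V)-b(V)$. Almost all points of $\Delta$ are generic.

\subsection{Two windows determine the degrees}

For $(a,b)\in D_m$, let $B(a,b)$ be the right-hand side of \eqref{two} with $d=\ell$. We study the equation $B(a,b)=B(a',b')$ through its large prime divisors, a classical approach to products of factorials~\cite{EG}.

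\begin{lemma}\label{coarse}
Fix integers $\varepsilon_1,\ldots,\varepsilon_s$. Suppose that, along a sequence $m\to\infty$, nonnegative integers $n_k=n_k(m)$ satisfy $\prod_k(n_k!)^{\varepsilon_k}=1$ and $n_k/m\to\xi_k<\infty$. Then $\sum_{k:\,\xi_k=\xi}\varepsilon_k=0$ for every $\xi>0$.
\end{lemma}

\begin{proof}
Otherwise take the largest $\xi$ for which the sum is nonzero. Choose $t\in(\xi/2,\xi)$ so that no $\xi_k$ lies in $[t,\xi)$ or is a positive integer multiple of~$t$. By the prime number theorem there are primes $p=tm+o(m)$. For large $m$ the exponent of $p$ in the product is
\[
\sum_k\varepsilon_k\lfloor\xi_k/t\rfloor=\sum_{k:\,\xi_k=\xi}\varepsilon_k\ne0,
\]
a contradiction.
\end{proof}

This lemma matches the arguments of the factorials up to $o(m)$. To match them exactly, we need primes that divide a number close to one argument and no number close to the others. For $(a,b)\in D_m$, list the numbers $a_i-1$, $b_i-1$, $a_i+b_i-2$ as $n_1,\ldots,n_{3\ell+3}$. Let $X_k(h)$ be the set of integers in $(n_k,n_k+h]$ if $h\ge0$, and in $(n_k+h,n_k]$ if $h<0$.

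\begin{definition}
A point $(a,b)\in D_m$ is \emph{separated} if the following holds for every~$k$.
\begin{enumerate}
\item[(S1)] Each of the two sets $X_k(\pm\lfloor m^{1/5}\rfloor)$ contains a prime.
\item[(S2)] For each integer $h$ with $0<|h|\le m^{1/5}$, some prime divides an element of $X_k(h)$ and divides no integer within distance $|h|$ of any $n_l$ with $l\ne k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{separated}
The proportion of separated points in $D_m$ tends to~$1$.
\end{lemma}

\begin{proof}
Choose $(a,b)\in D_m$ uniformly at random. Each $n_k$ lies in $[0,2m]$ and takes any given value with probability $O(1/m)$. So a property of all but $o(m)$ integers in $[0,2m]$ holds for $n_k$ with probability tending to~$1$. Harman~\cite{Har} proved that for every $\theta>1/10$ the interval $[n,n+n^\theta]$ contains a prime for all but $o(N)$ integers $n\le N$. With $\theta=1/6$, this takes care of~(S1).

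Put $L=\lceil\log m\rceil$, and let $(K,H,Y)$ be either of the triples
\[
(1,\,L,\,L^3),\qquad(L,\,m^{1/5},\,m^{1/4}).
\]
It suffices to prove (S2) for $K\le|h|\le H$. We use only primes in $(Y,m^{1/3}]$.

First we show that, with probability tending to~$1$, each of the sets $X_k(\pm K)$ contains a multiple of such a prime. This is Tur\'an's second moment argument. For $n$ uniform in $[0,2m]$, let $Z$ be the number of our primes dividing one of $n+1,\ldots,n+K$. A prime $p$ is counted with probability $K/p+O(K/m)$. Two distinct primes $p,q$ are both counted with probability $K^2/(pq)+O(K^2/m)$. Thus $Z$ has mean $\mu+o(1)$ and variance $O(\mu)$, where $\mu=K\sum1/p$. By Mertens' theorem $\mu\to\infty$ for both triples. Hence $Z>0$ for all but $o(m)$ values of~$n$, as required.

It remains to bound the probability that one of our primes divides both an integer within distance $K$ of $n_k$ and an integer within distance $H$ of $n_l$, where $l\ne k$. Regard $n_k$ and $n_l$ as affine functions of $a_1,\ldots,a_\ell,b_1,\ldots,b_\ell$. If their linear parts are independent, each pair of values has probability $O(m^{-2})$. The probability in question is then
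\[
O\Bigl(\sum_{p>Y}KH/p^2\Bigr)=O(KH/Y).
\]
The linear parts are dependent only when $\ell=1$ and $n_k+n_l$ is constant, equal to $m-1$ or $2m-2$. In that case the prime must divide an integer within distance $2H$ of this constant. There are $O(H\log m)$ such primes, and each divides an integer within distance $K$ of $n_k$ with probability $O(K/Y)$. In both cases the bound is $O(KH\log m/Y)=o(1)$.
\end{proof}

\begin{proposition}\label{degrees}
Suppose that, along a sequence $m\to\infty$, we have separated points $(a,b)\in D_m$ such that $(a,b)/m$ tends to a generic point, and points $(a',b')\in D_m$ with $B(a',b')=B(a,b)$. Then, along a subsequence, the list of pairs $(a_i',b_i')$ is a rearrangement either of the list $(a_i,b_i)$ or of the list $(b_i,a_i)$.
\end{proposition}

\begin{proof}
Let $n_k'$ be the arguments of the factorials in $B(a',b')$. We may assume that all the ratios $n_k'/m$ converge. By genericity, the limits $\xi_k$ of $n_k/m$ are positive, and $\xi_l/\xi_k$ is irrational for $l\ne k$. By Lemma~\ref{coarse}, each $\xi_k$ is the limit of some $n_l'/m$. Since the two lists have the same length, this $l$ is unique, and the lemma also shows that numerators are matched with numerators. After renumbering, $n_k'=n_k+h_k$ with $h_k=o(m)$, and our equation becomes
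\begin{equation}\label{intervals}
\prod_k\Bigl(\prod_{n\in X_k(h_k)}n\Bigr)^{\pm1}=1.
\end{equation}

Choose $k$ with $|h_k|$ maximal, and suppose that $h_k\ne0$. If $|h_k|\le m^{1/5}$, then (S2) gives a prime dividing exactly one of the inner products in~\eqref{intervals}. If $|h_k|>m^{1/5}$, then (S1) gives a prime $p\in X_k(h_k)$. We have $p=\xi_km+o(m)$, while the elements of $X_l(h_l)$ are $\xi_lm+o(m)$. As $\xi_l/\xi_k$ is not an integer, for large $m$ this prime also divides exactly one of the inner products. Both cases contradict~\eqref{intervals}, so all $h_k$ vanish.

Thus the $2\ell+2$ coordinates of $(a',b')$ are a rearrangement of those of $(a,b)$, and every $a_i'+b_i'$ equals some $a_j+b_j$. Along a subsequence these correspondences are constant. Each equation $a_i'+b_i'-a_j-b_j=0$ then gives an integer linear relation at the generic limit. The coefficients of $a_j$ and $b_j$ in it are both nonpositive, so it is a multiple of $a(V)-b(V)$ only if it is trivial. Hence $(a_i',b_i')$ is $(a_j,b_j)$ or $(b_j,a_j)$. If $J$ is the set of indices $j$ of the second kind, then $a'(V)=a(V)$ gives $a(J)=b(J)$. By genericity, $J=\varnothing$ or $J=V$.
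\end{proof}

\subsection{Three windows determine the arrows}\label{staircases}

\begin{definition}
A \emph{staircase} is a subset $T\subset V\times V$ that becomes the set of points of a lattice path from $(0,0)$ to $(\ell,\ell)$, with steps $(1,0)$ and $(0,1)$, after one and the same permutation of $V$ is applied to both coordinates.
\end{definition}

If $\ell\le m/2$, the first $\ell$ and the last $\ell$ entries of $\sigma$ are disjoint. So the pairs $(i,j)$ for which $Q_\ell(\sigma)$ has an arrow $i\to j$ form a staircase, however we label the vertices.

View $e=(i,j)\in T$ as an edge joining ``row $i$'' to ``column $j$''. Each step of the path attaches one new row or column, so $T$ is a spanning tree on the rows and columns. Let $r_{ij}\in\calE$ be the point with $a_i=b_j=1$ and all other coordinates zero. The vectors $r_e$, $e\in T$, form a basis of~$\calE$. The dual basis consists of the forms $g_e=a(I)-b(J)$, where $I$ and $J$ are the rows and columns of the component of $T\setminus\{e\}$ that contains the row of~$e$. We put
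\[
C_T=\{(a,b)\in\calE: g_e>0\text{ for all }e\in T\}.
\]
A quiver with support $T$ and degrees $(a,b)$ has arrow multiplicities $g_e(a,b)$. For an integer point $(a,b)\in C_T$, let $N_T(a,b)$ be the corresponding coefficient~\eqref{three}.

For $e=(i,j)\in T$, put
\[
z_e=1-x_i-y_j,\qquad w_e=z_ex_jy_i.
\]
Let $\Omega_T\subset\RR^V\times\RR^V$ be the bounded convex domain where all $x_i$, $y_i$ and $z_e$ are positive. For $(a,b)\in C_T$, consider the function
\begin{equation}\label{Phi}
\Phi=-\sum_{e\in T}g_e\log w_e=-\sum_{e\in T}g_e\log z_e-\sum_ib_i\log x_i-\sum_ja_j\log y_j
\end{equation}
on $\Omega_T$. It has a positive definite Hessian and tends to $+\infty$ at the boundary. So it has a unique critical point, which is its minimum and depends real-analytically on $(a,b)$. Let $F_T(a,b)$ be the minimal value. The function $F_T$ is real-analytic on $C_T$ and homogeneous of degree one. With $u_e=g_e/z_e$, the critical point equations are
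\begin{equation}\label{crit}
x_i\sum_{e\text{ in row }i}u_e=b_i,\qquad y_j\sum_{e\text{ in column }j}u_e=a_j.
\end{equation}

\begin{lemma}\label{rate}
If $(a,b)\in D_m\cap C_T$ and $(a,b)/m\to P\in C_T$, then
\[
\log N_T(a,b)=mF_T(P)+o(m).
\]
\end{lemma}

\begin{proof}
Let $x,y,z,u$ refer to the critical point for~$P$. The series in \eqref{three} has nonnegative coefficients, and evaluating it at $(x,y)$ gives the upper bound. For the lower bound, write
\[
N_T(a,b)=\sum\prod_{e\in T}\frac{(g_e-1+p_e+q_e)!}{(g_e-1)!\,p_e!\,q_e!},\qquad g_e=g_e(a,b).
\]
Here the nonnegative integers $p_e$ have row sums $b_i-1$, and the $q_e$ have column sums $a_j-1$. By \eqref{crit}, there is a term with $p_e=mu_ex_i+o(m)$ and $q_e=mu_ey_j+o(m)$ for all $e=(i,j)$. By Stirling's formula and \eqref{crit}, its logarithm is
\[
-m\sum_{e=(i,j)}u_e(z_e\log z_e+x_i\log x_i+y_j\log y_j)+o(m)=mF_T(P)+o(m).\qedhere
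\]
\end{proof}

The next statement is proved in the Appendix.

\begin{proposition}\label{rigid}
Let $T$ and $T'$ be staircases. If $F_T=F_{T'}$ on a nonempty open subset of $C_T\cap C_{T'}$, then $T=T'$.
\end{proposition}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Call $\sigma\in S_m$ \emph{exceptional} if some $\tau$ satisfies (i) but not~(v). We must show that there are $o(m!)$ exceptional patterns. By Lemma~\ref{short}, it is enough to do so for the patterns with a fixed value $\ell(\sigma)=\ell$. Suppose that this fails for some~$\ell$.

Let $Z\subset\Delta$ consist of the non-generic points together with the points $P\in C_T\cap C_{T'}$ where $F_T(P)=F_{T'}(P)$ for some staircases $T\ne T'$. By Proposition~\ref{rigid}, analyticity and homogeneity, $Z$ has measure zero in~$\Delta$.

The degrees $(a,b)$ of $Q_\ell(\sigma)$ determine the sets of the first $\ell$ and the last $\ell$ entries of~$\sigma$. So they are shared by $O(m!/m^{2\ell})$ patterns. By Lemma~\ref{separated}, for infinitely many $m$ a fixed positive proportion of the points of $D_m$ are separated and come from exceptional patterns. Consider the compact set of all limits of the corresponding points $(a,b)/(m+1)$ as $m\to\infty$. It has positive measure. Otherwise we could cover it by finitely many open boxes of arbitrarily small total volume, and for large $m$ these boxes would contain all the points in question.

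We therefore find a sequence of pairs $(\sigma,\tau)$, with $m\to\infty$, that satisfy (i) but not~(v), and for which $(a,b)$ is separated and $(a,b)/m\to P\notin Z$. We pass to subsequences freely. Lemma~\ref{read} applies to each pair.

Since $c_\sigma(\ell)=c_\tau(\ell)$, we can use Proposition~\ref{degrees}. After replacing $\tau$ by $\tau^r$ if necessary, we can relabel the vertices of $Q_\ell(\tau)$ so that its degrees are also $(a,b)$. The supports of $Q_\ell(\sigma)$ and of the relabelled $Q_\ell(\tau)$ are staircases $T$ and $T'$, which we may assume constant. The point $P$ lies in the closures of $C_T$ and $C_{T'}$. Being generic, it lies in both cones. The equality $c_\sigma(\ell,\ell)=c_\tau(\ell,\ell)$ and Lemma~\ref{rate} give $F_T(P)=F_{T'}(P)$, so $T=T'$. The two quivers thus have the same multiplicities. We choose a bijection $\varphi$ between their arrows that preserves sources and targets.

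Finally, let $d<\ell$ be another overlap. The first $d$ entries of $\sigma$ are among its first $\ell$ entries, so the source of an arrow in $Q_\ell(\sigma)$ determines its source in $Q_d(\sigma)$. The same holds for targets. This gives two partitions of $V$ into nonempty sets,
\[
V=I_0\sqcup\dots\sqcup I_d=J_0\sqcup\dots\sqcup J_d.
\]
An arrow leaves $k$ in $Q_d(\sigma)$ exactly when its source in $Q_\ell(\sigma)$ is in $I_k$, and it enters $k$ exactly when its target in $Q_\ell(\sigma)$ is in~$J_k$. The degrees of the vertex $k$ are $a(I_k)$ and $b(J_k)$. Define $I_k'$ and $J_k'$ in the same way for $\tau$, using the new labels. We may assume all these sets constant.

Apply Lemma~\ref{coarse} to the equation $c_\sigma(d)/c_\tau(d)=1$, written out by~\eqref{two}. At the point $P$, the form $a(I_k)+b(J_k)$ must equal one of $a(I_l)$, $b(J_l)$ or $a(I_l')+b(J_l')$ for some~$l$. All the sets involved are nonempty proper subsets of~$V$. Genericity therefore excludes the first two options, and in the third it forces $(I_k,J_k)=(I_l',J_l')$. The map $k\mapsto l$ is injective, hence bijective, and together with $\varphi$ it is an isomorphism $Q_d(\sigma)\to Q_d(\tau)$. So $\sigma$ and $\tau$ are similar, a contradiction.
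\end{proof}

\section{Examples and the number of classes}\label{examples}

The proof of Theorem~\ref{main} gives no rate of convergence for $|G_m|/m!$, and some exceptions do exist. The patterns $123546$ and $124536$ are strongly equivalent~\cite{EN2}. Their quivers $Q_2$ both have out-degrees $(1,1,5)$, but the in-degrees are $(4,2,1)$ and $(3,3,1)$, so (v) fails. We do not classify the exceptional patterns.

\subsection{Case of patterns without self-overlaps}

Here the only quiver is $Q_1(\sigma)$. It has $\min(\sigma_1,\sigma_m)$ loops at one vertex, $m+1-\max(\sigma_1,\sigma_m)$ loops at the other, and $|\sigma_1-\sigma_m|$ parallel arrows between them. Condition (v) says that $\tau$ has no self-overlaps and has the same end entries as $\sigma$ up to reversal and complement. This agrees with \cite{DK,DR,LS}.

\subsection{Case of patterns that begin and end with $1243$}

In this case there are equivalences that do not follow from \cite{KS,Nak} and the symmetries. They affect a positive proportion of all patterns, so similarity cannot be replaced by that criterion in Theorem~\ref{main}.

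Suppose that $\sigma$ begins with $A_1A_2A_4A_3$ and ends with $B_1B_2B_4B_3$, where $A_1<\dots<A_4<B_1<\dots<B_4$. This event has probability $1/8!$. Comparing ascents and descents shows that $2,3,5,6\notin O(\sigma)$. For $7\le d\le m/2$, the probability that the event occurs and $d\in O(\sigma)$ is at most $1/(24\cdot d!)$. These bounds sum to less than $1/(2\cdot8!)$. By Lemma~\ref{short}, a positive proportion of all patterns have this form with $O(\sigma)=\{1,4\}$.

Form $\tau$ by replacing $A_2$ with $A_1+A_3-A_2$ and $B_2$ with $B_1+B_3-B_2$, and writing the $m-8$ unused values in the middle in decreasing order. For $m\ge10$, two ascents followed by a descent occur only at the two ends of $\tau$, so $O(\tau)=\{1,4\}$. Reverse the numbering of the arrows within each of the intervals $[A_1,A_3)$ and $[B_1,B_3)$. This is a similarity: it exchanges the vertices $1$ and $2$ of $Q_4$ and fixes both vertices of~$Q_1$. On the other hand, suppose that $2A_2\ne A_1+A_3$ and $A_1+B_3\ne m+1$, which excludes $o(m!)$ patterns. Then no symmetric image of $\tau$ has both the same end entries and the same set of first four entries as~$\sigma$.

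\begin{example}
The patterns $(1,2,5,4,7,3,6,8,10,9)$ and $(1,3,5,4,8,2,6,7,10,9)$ are related in this way, so they are super-strongly equivalent.
\end{example}

\subsection{The number of Wilf classes}

Let $\wc(m)$ be the number of Wilf classes in~$S_m$. Its values for $m=3,4,5,6$ are $2,7,25,92$; see~\cite{Survey}. The patterns with bounded overlaps fall into polynomially many classes, so the growth of $\wc(m)$ comes from patterns with long overlaps.

\begin{theorem}\label{count}
We have
\[
3^{m-O(\sqrt m\log m)}\le\wc(m)\le O\bigl((3+2\sqrt2)^m\bigr).
\]
The same bounds hold for the numbers of strong and of super-strong equivalence classes.
\end{theorem}

\begin{proof}
\emph{Upper bound.} The \emph{profile} of $\sigma$ is the list, over all $d\in O(\sigma)$, of the sets of its first $d$ and its last $d$ entries. By Proposition~\ref{suff}, it suffices to bound the number $k_m$ of profiles of length~$m$, where $k_1=1$. Let $\ell=\ell(\sigma)$ and $\pi=\st(\sigma_1\ldots\sigma_\ell)$. Then $O(\sigma)=\{\ell\}\cup O(\pi)$, and the profile of $\sigma$ is determined by that of $\pi$ and the two sets for $d=\ell$. If $\ell\le m/2$, these two sets are disjoint.

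If $\ell>m/2$, put $p=m-\ell$ and write $\sigma=XYZ$ with $X$ and $Z$ of length~$p$. The length of $Y$ is an overlap of $\pi=\st(XY)=\st(YZ)$. So the profile of $\pi$ determines how the values of $Y$ interlace with those of $X$, and with those of~$Z$. Only the interlacing of $X$ with $Z$ remains to be chosen. Therefore
\[
k_m\le\sum_{1\le\ell\le m/2}\frac{m!}{\ell!\,\ell!\,(m-2\ell)!}\,k_\ell+\sum_{1\le p<m/2}\binom{2p}pk_{m-p}.
\]
Let $\kappa=3+2\sqrt2$, so that $\kappa=1+2\sqrt\kappa$. The quantity
\[
\kappa^{-m}\sum_{0\le\ell\le m/2}\frac{m!}{\ell!\,\ell!\,(m-2\ell)!}\,\kappa^\ell
\]
is the probability that a random walk with steps $-1,0,1$, of weights $\sqrt\kappa,1,\sqrt\kappa$, is at the origin at time~$m$. It tends to zero. Also
\[
\sum_{p\ge1}\binom{2p}p\kappa^{-p}=(1-4/\kappa)^{-1/2}-1<1,
\]
because $\kappa>16/3$. Hence $k_m/\kappa^m\le\max_{j<m}k_j/\kappa^j$ for all large $m$, and $k_m=O(\kappa^m)$.

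\emph{Lower bound.} Let $m$ be large, and put $K=\lceil\log^2m\rceil$ and $t=\lceil\sqrt{Km}\rceil$. Choose $t'\in\{t,t+1,t+2\}$ so that $m-t-t'-5=3n$ for an integer~$n$. Consider the words of length $m$ of the form
\[
\mathsf M^t\,\mathsf{PP}\,\omega\,\mathsf M^{t'}\,\mathsf{SS}\,\mathsf M,
\]
where $\omega$ contains each of the letters $\mathsf P,\mathsf M,\mathsf S$ exactly $n$ times and has a $\mathsf P$ among any $K$ adjacent letters. Their number is at least
\[
\frac{(3n)!}{n!^3}-m\,3^{3n}(2/3)^K=3^{m-O(\sqrt m\log m)}.
\]
To such a word we assign a pattern $\sigma$. It lists the positions of $\mathsf P$ in increasing order, then those of $\mathsf M$ in decreasing order, and then those of $\mathsf S$ in increasing order. We claim that the Wilf class of $\sigma$ determines the word.

Put $r=n+2$. The pattern $\sigma$ consists of $r$ ascents, a nonempty run of descents, and $r$ more ascents. So $O(\sigma)=\{1,\ldots,r+1\}$. Since $r+1\le m/2$, Lemma~\ref{read} shows that the Wilf class determines all the numbers $c_\sigma(d)$.

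Let $A_1<\dots<A_r$ be the positions of $\mathsf P$, and let $B_1>\dots>B_r$ be those of~$\mathsf S$. We have $A_1=t+1$, $A_2=t+2$, $B_1=m-1$ and $B_2=m-2$. For $3\le d\le r$, the degrees of $Q_d(\sigma)$ are
\begin{align*}
a&=(t+1,\ 1,\ A_3-A_2,\ \ldots,\ A_d-A_{d-1},\ m+1-A_d),\\
b&=(B_d,\ B_{d-1}-B_d,\ \ldots,\ B_2-B_3,\ 1,\ 2).
\end{align*}
In \eqref{two}, the factors with $i=1$ and $i=d-1$ equal~$1$. Those with $1<i<d-1$ involve only $A_k$ and $B_k$ with $k<d$. If these positions are already known, then $c_\sigma(d)$ determines the product of the two remaining factors,
\begin{equation}\label{decode}
\binom{B_d+t-1}{t}\,(m+1-A_d).
\end{equation}
Different values of $B_d$ give binomial coefficients that differ by a factor of at least $1+t/m$. On the other hand, $A_{d-1}<A_d\le A_{d-1}+K$ and $m+1-A_d>t$. So the possible values of $m+1-A_d$ differ by a factor less than $1+K/t\le1+t/m$. Thus \eqref{decode} determines $B_d$, and then~$A_d$. The claim follows by induction on~$d$.
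\end{proof}

\section{Appendix: singularities of the growth function}

Here we prove Proposition~\ref{rigid}. We first show that the logarithmic singularities of $F_T$ lie on hyperplanes that miss the cone~$C_T$. We then show that enough walls of $C_T$ carry such singularities to identify~$T$. We keep the notation of Section~\ref{staircases}. Evaluated at the critical point, $x_i,y_j,z_e,w_e,u_e$ are real-analytic functions on $C_T$, and differentiating \eqref{Phi} gives
\begin{equation}\label{envelope}
\partial F_T/\partial g_e=-\log w_e.
\end{equation}

We also regard $T$ as a directed graph on~$V$. It has no directed cycles other than loops. Indeed, label $V$ so that $T$ is a lattice path. A longer cycle would contain arrows $(i,j)$ and $(i',j')$ with $i\le k<j$ and $j'\le k<i'$ for some~$k$, and no lattice path contains both points.

\subsection{Where singularities can occur}

The following lemma is a version of a known principle for master functions of hyperplane arrangements: critical points can escape to the boundary only when a sum of exponents vanishes. Compare \cite{CDFV,SV}.

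\begin{lemma}\label{integral}
Let $\Lambda_T$ be the product of the sums of all nonempty subfamilies of the family of linear forms $g_e$ $(e\in T)$, $a_i$, $b_i$ $(i\in V)$. Let $\delta\in\calE$ be an integer vector, and let $W=\exp(-\partial_\delta F_T)$. Then there are polynomials $p_1,\ldots,p_n$ on $\calE$ and an integer $N\ge1$ such that
\[
\Lambda_T^N+p_1W+\dots+p_nW^n=0\quad\text{on }C_T.
\]
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the fraction field of the ring of real-analytic functions on~$C_T$. Let $R\subset\mathbb K$ be the ring generated by the real polynomials on $\calE$ and $1/\Lambda_T$. It suffices to show that $1/W$ is integral over~$R$. The integral closure of $R$ is the intersection of the valuation rings of $\mathbb K$ containing~$R$ \cite[Corollary~5.22]{AM}. By \eqref{envelope}, $W$ is a Laurent monomial in $x_i,y_j,z_e$. So it is enough to show that these elements have valuation zero for every valuation $\nu$ that is nonnegative on~$R$.

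Let the index $k$ run over the elements, the rows and the columns of~$T$. For $v\in\mathbb K^T$, let $L_k(v)$ be the coordinate $v_e$, the sum over row~$i$, or the sum over column~$j$, respectively. Let $\lambda_k$ be $g_e$, $b_i$ or $a_j$ accordingly. Every nonempty sum of the $\lambda_k$ is a unit of $R$, so it has valuation zero. By \eqref{crit}, the ratios $\lambda_k/L_k(u)$ are $z_e$, $x_i$ and~$y_j$. We must therefore prove that $\nu(L_k(u))=0$ for all~$k$.

Put $L(v)=\sum_ev_e$. Since $z_e+x_i+y_j=1$ for $e=(i,j)$, we have
\begin{equation}\label{Euler}
\sum_k\lambda_k\frac{L_k(v)}{L_k(u)}=L(v)\qquad\text{for all }v\in\mathbb K^T.
\end{equation}
In particular, $L(u)=\sum_k\lambda_k$ has valuation zero. The forms $L_k$ and $L$ have rational coefficients. So for any selection of them we can find a vector $v$ on which they take the same values as on $u$, and whose coordinates are rational linear combinations of those values.

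Suppose that $\mu=\max_k\nu(L_k(u))$ is positive, and let $S$ be the set of indices where it is attained. Choose $v$ as above for the forms $L_k$, $k\in S$. Then $\nu(v_e)\ge\mu$ for all~$e$. By \eqref{Euler}, $\sum_{k\in S}\lambda_k$ has positive valuation, which is impossible. Hence $\nu(L_k(u))\le0$ for all~$k$.

Suppose now that $S'=\{k:\nu(L_k(u))<0\}$ is nonempty. Choose $v$ for the forms $L$ and $L_k$, $k\notin S'$. Then $\nu(v_e)\ge0$ for all~$e$. Comparing \eqref{Euler} for $u$ and for $v$, we get
\[
\sum_{k\in S'}\lambda_k=\sum_{k\in S'}\lambda_k\frac{L_k(v)}{L_k(u)}.
\]
The right-hand side has positive valuation, which is again impossible.
\end{proof}

\subsection{Where singularities do occur}

\begin{lemma}\label{wall}
Let $e=(i,j)\in T$ with $i\ne j$, and suppose that $e$ is alone neither in its row nor in its column. If polynomials $p_0,\ldots,p_n$ on $\calE$ satisfy
\begin{equation}\label{relation}
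p_0+p_1w_e+\dots+p_nw_e^n=0\quad\text{on }C_T,
\end{equation}
then $p_0$ vanishes on the hyperplane $g_e=0$.
\end{lemma}

\begin{proof}
We use the weights $g_f$, $f\in T$, as coordinates on $\calE$, and write $\gamma=g_e$.

\emph{Case 1: an arrow of $T$ other than a loop enters $i$ or leaves~$j$.} Transposing $T$ exchanges $a$ with $b$ and $x$ with~$y$. So we may assume that $f=(h,i)\in T$ for some $h\ne i$. Choose any arrow $f'=(j,k)\in T$. As there are no cycles, $h,i,j$ are distinct and $k\notin\{h,i\}$.

Define $\Omega^0$ like $\Omega_T$ but without the condition $z_e>0$, and let $\Phi^0$ be the function \eqref{Phi} with $\gamma=0$. Every row and every column meets $T\setminus\{e\}$. Hence $\Omega^0$ is bounded, and for positive weights on $T\setminus\{e\}$ the function $\Phi^0$ is strictly convex and tends to $+\infty$ at the boundary. Let $P^0$ be its unique critical point.

We claim that $x_i+y_j>1$ at $P^0$ if $g_f,g_{f'}\in(1,2)$ and the other weights are small enough. On $\Omega^0$ all the terms of $\Phi^0$ are positive. We have $w_f\le1$ and $w_{f'}\le1$, and $w_{f'}\le1/27$ if $k=j$. These bounds for $w_f$ and $w_{f'}$ are attained simultaneously at the point with
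\[
x_i=y_h=1,\qquad x_k=y_j=\begin{cases}1&\text{if }k\ne j,\\1/3&\text{if }k=j,\end{cases}
\]
and all other coordinates zero. This point lies in the closure of $\Omega^0$, because the absence of cycles excludes the arrows $(i,h)$ and $(k,h)$, and also $(k,j)$ if $k\ne j$. Consequently, as the other weights tend to zero, the values of $w_f$ and $w_{f'}$ at $P^0$ tend to their upper bounds, uniformly for $g_f,g_{f'}\in(1,2)$. This forces $x_i\to1$, and $y_j\to1$ or $y_j\to1/3$. The claim follows.

Fix such weights and let $\gamma\to0^+$. The minimum points $P_\gamma$ of $\Phi$ stay in a compact subset of $\Omega^0$, since $\Phi^0(P_\gamma)\le\min\Phi$ is bounded. If $z_e(P_\gamma)$ did not tend to zero, a subsequence would converge to a point of~$\Omega_T$. At that point $\nabla\Phi^0=\lim\gamma\nabla\log w_e=0$, so it would be $P^0$, contrary to the claim. Thus $w_e\to0$. By \eqref{relation}, $p_0$ vanishes on an open subset of the hyperplane $\gamma=0$, and hence on all of it.

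\emph{Case 2: the only arrow entering $i$ and the only arrow leaving $j$ are loops.} Here we reach the singularity by analytic continuation. Put $\alpha=g_{ii}$ and $\beta=g_{jj}$, and fix arbitrary positive values of all weights other than $\alpha,\beta,\gamma$. Then
\[
b_i=\alpha,\qquad a_j=\beta,\qquad a_i=\alpha+\gamma+a^\circ,\qquad b_j=\beta+\gamma+b^\circ
\]
with constants $a^\circ,b^\circ\ge0$. Writing $s=x_i$, $t=y_j$ and $z=1-s-t$, we have
\[
\Phi=\Phi_1-\alpha\log\bigl(s(1-s-y_i)\bigr)-a_i\log y_i-\beta\log\bigl(t(1-t-x_j)\bigr)-b_j\log x_j-\gamma\log z,
\]
where $\Phi_1$ involves none of $\alpha,\beta,\gamma,y_i,x_j$. For $(s,t)\in(0,1)^2$, let $\Psi(s,t)$ be the minimum of $\Phi_1$ over the variables $x_k,y_k$ with $k\notin\{i,j\}$; if $\ell=1$, then $\Psi=0$. These variables range over a nonempty bounded convex domain, on which $\Phi_1$ has a positive definite Hessian and tends to $+\infty$ at the boundary. So $\Psi$ is real-analytic on the whole square. Its partial derivatives $\Psi_s,\Psi_t$ are nonnegative, as are those of $\Phi_1$ in $s$ and~$t$.

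The critical point equations in $y_i$ and $x_j$ give
\[
y_i=\frac{(1-s)a_i}{\alpha+a_i},\qquad x_j=\frac{(1-t)b_j}{\beta+b_j},
\]
and therefore
\begin{equation}\label{we}
w_e=\frac{z(1-s)(1-t)\,a_ib_j}{(\alpha+a_i)(\beta+b_j)}.
\end{equation}
Put $u=\gamma/z$. The equation in $s$ is $\alpha/s=\Psi_s+(\alpha+a_i)/(1-s)+u$, and the equation in $t$ is analogous. Solving for the weights, we obtain
\begin{equation}\label{param}
\begin{aligned}
\alpha&=\frac{s}{1-3s}\bigl((1-s)\Psi_s+a^\circ+u(1-s+z)\bigr),\\
\beta&=\frac{t}{1-3t}\bigl((1-t)\Psi_t+b^\circ+u(1-t+z)\bigr),\qquad\gamma=uz.
\end{aligned}
\end{equation}
Conversely, for any $s,t\in(0,1/3)$ and $u>0$, these formulas give positive weights together with their critical point. So \eqref{relation} holds on this open set after we substitute \eqref{we} and~\eqref{param}. Clearing denominators gives an identity between real-analytic functions of $(s,t,u)$, which then holds on all of $(0,1)^2\times\RR$.

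Now take $s\in(1/3,2/3)$ and $t=1-s$, and let $u$ be negative and large in absolute value. Then $z=\gamma=0$ and $\alpha,\beta>0$. No denominator vanishes, and $w_e=0$. Hence $p_0$ vanishes at these weights. For fixed $s$, the points $(\alpha,\beta)$ fill a ray of slope $(1-3s)/(3s-2)$. Thus $p_0|_{\gamma=0}$ vanishes on infinitely many lines of the $(\alpha,\beta)$-plane, and so on the whole plane. The other weights were arbitrary positive numbers, which completes the proof.
\end{proof}

\subsection{Recovering the staircase}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $e=(i,j)\in T$ with $i\ne j$. We claim that $g_e>0$ on~$C_{T'}$. If $e$ is alone in its row or in its column, then $g_e$ is $a_i$ or $b_j$, and the claim is clear. Otherwise apply Lemma~\ref{integral} to $T'$ and $\delta=r_e$. By \eqref{envelope}, $W=w_e$ on the open set where $F_T=F_{T'}$. By analyticity, we get a relation \eqref{relation} on all of $C_T$ with $p_0=\Lambda_{T'}^N$. Lemma~\ref{wall} shows that $g_e$ is proportional to a linear factor of~$\Lambda_{T'}$. All these factors are positive on $C_{T'}$, and the constant of proportionality is positive because the two cones meet. This proves the claim.

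Consequently, when a vector $r_f$ with $f\in T'$ is expanded in the basis $r_e$, $e\in T$, all arrows other than loops receive nonnegative coefficients. The same is true with $T$ and $T'$ exchanged.

Let $\rho(a,b)=a-b$, so that $\rho(r_{ij})$ is the difference of the $i$th and $j$th unit vectors. If $f\in T'$ is a loop, applying $\rho$ to the expansion of $r_f$ gives a nonnegative circulation on the arrows of $T$ that are not loops. There are no cycles, so this circulation is zero. Thus $r_f$ is a combination of loops of $T$, which means that $f\in T$. By symmetry, $T$ and $T'$ have the same loops.

Modulo the span of these loops, the remaining vectors $r_e$ for $T$ and for $T'$ form two bases that generate the same cone. So the two bases agree up to order and positive factors. Applying $\rho$, we see that the corresponding arrows coincide. Hence $T=T'$.
\end{proof}

\end{document}
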